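\documentclass[10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{Le}{Lemma}[section]
\newtheorem{Prop}[Le]{Proposition}
\newtheorem{Th}[Le]{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\vf}{\varphi}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Bell}{\boldsymbol{B}}
\newcommand{\Fam}{\mathcal{F}}
\DeclareMathOperator{\supp}{supp}

\title{Sharp multiplicative inequalities with $\BMO$\\ via the rising sun lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the inequality
$\|\vf\|_{L^r}\le C\|\vf\|_{L^p}^{p/r}\|\vf\|_{\BMO}^{1-p/r}$, $1\le p<r<\infty$,
with the sharp constant found by Stolyarov, Vasyunin, Zatitskiy, and Zlotnikov. The proof uses the
rising sun lemma and the fact that a certain function of one variable changes sign at most once.
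We treat an interval, the circle, and the line. The same argument yields the Bellman functions of
three variables associated with the problem, with no need to verify their concavity or smoothness.
\end{abstract}

\section{Introduction}

Let $\vf$ be a real function on a bounded interval $I$. We write $\av{\vf}_J$ for its average over a
subinterval $J$, omit the index when $J=I$, and put
$$
\|\vf\|_{\BMO(I)}^2=\sup_{J\subset I}\av{\,|\vf-\av{\vf}_J|^2}_J .
$$
Our subject is the best constant in the inequality
\begin{equation}\label{main}
\|\vf\|_{L^r}\le C(p,r)\,\|\vf\|_{L^p}^{\frac pr}\|\vf\|_{\BMO}^{1-\frac pr}.
\end{equation}
It was found by Slavin and Vasyunin~\cite{SV} for $p\le2\le r$, by Stolyarov, Vasyunin, and
Zatitskiy~\cite{SVZ} for all $r\ge2$, and by Vasyunin, Zatitskiy, and Zlotnikov~\cite{VZZ} in the
hardest case $r<2$. The proof in~\cite{VZZ}, the only one we know of, constructs a Bellman function of
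three variables on subdomains of five types, checks that the pieces fit together smoothly, and
determines the sign of the Hessian on each of them. We prove the result directly.

For $0\le a\le\infty$ put
$$
M_s(a)=\int_0^a y^se^{-y}\,dy+e^{-a}\,\frac{a^s+(a+2)^s}2,\qquad M_s(\infty)=\Gamma(s+1).
$$

\begin{Th}\label{ThI}
Let $1\le p\le r<\infty$. Inequality~\eqref{main} holds for all $\vf\in\BMO(I)$ with $\av\vf=0$, and the
sharp constant is given by
\begin{equation}\label{const}
C(p,r)^r=\max_{0\le a\le\infty}\frac{M_r(a)}{M_p(a)}.
\end{equation}
This maximum equals $\Gamma(r+1)/\Gamma(p+1)$ if $r\ge2$, and $2^{r-1}$ if $p=1$ and $r<2$. If $1<p<r<2$,
it is attained at the unique root $a\in(0,\infty)$ of the equation
\begin{equation}\label{root}
\frac{M_r'(a)}{M_p'(a)}=\frac{M_r(a)}{M_p(a)}.
\end{equation}
\end{Th}

For $r<2$ this is Theorem~1.1 of~\cite{VZZ}; the two descriptions of the constant are compared in
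Section~\ref{SecConst}.

\begin{Th}\label{ThTR}
Inequality~\eqref{main} holds for $\vf\in\BMO(\T)$ with zero mean and for $\vf\in L^p(\R)$. In both
cases the constant~\eqref{const} is sharp.
\end{Th}

The idea is to compare the function $t\mapsto\av{(|\vf|-t)_+^2}$ with the same function for a presumed
optimizer. By the rising sun lemma, the first one decays at least exponentially. The second one is an
exponential, then a parabola, then zero. This forces the two graphs to cross at most once, and one crossing is
enough to compare the moments.

Theorem~\ref{ThI} is proved in Sections~\ref{SecTails}--\ref{SecConst}, and Theorem~\ref{ThTR} in
Section~\ref{SecLine}. The rising sun lemma is the only result we quote. Since the authors of~\cite{VZZ}
are chiefly interested in the Bellman functions themselves, we obtain these as well (Theorem~2.1
of~\cite{VZZ}). This is done in Section~\ref{SecBell}, on which the two theorems above do not depend. We do not
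revisit the multidimensional consequences drawn in~\cite{VZZ}.

Several ingredients come from earlier work. The extremal distributions are those of~\cite{SV,SVZ,VZZ}. The
rising sun lemma was applied to the $L^1$-based $\BMO$ norm by Klemes~\cite{Kl} and
Korenovskii~\cite{Ko}, and recently to $\mathrm{BLO}$ by Zhang~\cite{Zh}. Lemmas~\ref{sun} and~\ref{adm}
adapt the rearrangement argument of Klemes to the quadratic norm; for this norm the rearrangement
theorem is known by another method, see~\cite{SZ1}. Comparing moments by counting sign changes is a
classical device, see~\cite{KN}; it is applied to log-concave densities in a similar way in~\cite{ENT}.
Section~\ref{SecLine} uses the homogenization of Stolyarov and Zatitskiy~\cite{SZ2}, who credit the idea
to Nazarov.

\section{Tails and moments}\label{SecTails}

We use the rising sun lemma of F.~Riesz in the following form, see~\cite{Kl,KLS}. \emph{If $\vf\in L^1(I)$
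and $c\ge\av\vf$, then there are at most countably many disjoint intervals $J_k\subset I$ such that
$\av\vf_{J_k}=c$ for all $k$ and $\vf\le c$ almost everywhere outside their union.}

Put $q(y)=y_+^2-2y_+$, where $y_+=\max(y,0)$. Note that $q(y)\le(y-1)^2-1$ for all $y$, and
$q(y)\le0$ for $y\le2$.

\begin{Le}\label{sun}
If $\|\vf\|_{\BMO(I)}\le1$ and $t\ge\av\vf-1$, then $\av{q(\vf-t)}\le0$.
\end{Le}

\begin{proof}
Take $c=t+1$. Then $\av{q(\vf-t)}_{J_k}\le\av{(\vf-c)^2}_{J_k}-1\le0$ for every $k$, and $q(\vf-t)\le0$
almost everywhere outside the intervals $J_k$.
\end{proof}

The derivative of $e^t\av{(\vf-t)_+^2}$ is $e^t\av{q(\vf-t)}$. Applying the lemma to $\vf$ and $-\vf$, we
see that the function $F_\vf(t)=\av{(|\vf|-t)_+^2}$ has the following property:
\begin{equation}\label{decay}
e^tF_\vf(t)\quad\text{is non-increasing for}\quad t\ge\big(|\av\vf|-1\big)_+ .
\end{equation}
In particular, all moments of $\vf$ are finite. For a finite measure $\mu$ on $\R$ with finite moments we write
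$$
[\mu]_s=\int|y|^s\,d\mu(y),\qquad F_\mu(t)=\int(|y|-t)_+^2\,d\mu(y),\qquad D=F_\vf-F_\mu .
$$
Let $\gamma_s=\frac12s(s-1)(s-2)$. Direct integration gives
$$
|y|^s=\gamma_s\!\int_0^\infty\!(|y|-t)_+^2\,t^{s-3}dt\quad(s>2),\qquad
|y|^s=\gamma_s\!\int_0^\infty\!\big((|y|-t)_+^2-y^2\big)t^{s-3}dt\quad(1<s<2).
$$
Hence the identity
\begin{equation}\label{mom}
\av{|\vf|^s}-[\mu]_s=\gamma_s\int_0^\infty D(t)\,t^{s-3}\,dt
\end{equation}
holds for $s>2$. It holds for all $s>1$ if $D(0)=0$, that is, if $\av{\vf^2}=[\mu]_2$.

We say that $D$ is \emph{of type} $(-,+)$ if $D\le0$ on $(0,t_0)$ and $D\ge0$ on $(t_0,\infty)$ for some
$t_0\in[0,\infty]$, and \emph{of type} $(+,-)$ if $-D$ is of type $(-,+)$.

\begin{Le}\label{cross}
Let $p,r>1$, $p\ne2$, and $\av{|\vf|^p}=[\mu]_p$. Assume that $D(0)=0$ or that $p,r>2$. If $D$ is of type
$(-,+)$, then
\begin{equation}\label{compare}
(r-2)(r-p)\big(\av{|\vf|^r}-[\mu]_r\big)\ge0 .
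\end{equation}
If $D$ is of type $(+,-)$, the reverse inequality holds.
\end{Le}

\begin{proof}
By~\eqref{mom}, $\int_0^\infty D(t)t^{p-3}dt=0$. Thus either $D\equiv0$, or $0<t_0<\infty$ and
$$
\av{|\vf|^r}-[\mu]_r=\gamma_r\int_0^\infty D(t)\big(t^{r-p}-t_0^{r-p}\big)t^{p-3}\,dt .
$$
The integrand has the sign of $r-p$ for type $(-,+)$ and the opposite sign for type $(+,-)$.
\end{proof}

\begin{Le}\label{gap}
Let $0\le a<b<\infty$. If $D\le0$ on $[0,a]$, $D\ge0$ on $[b,\infty)$, and $\mu\{a<|y|<b\}=0$, then $D$ is
of type $(-,+)$.
\end{Le}

\begin{proof}
Otherwise $D(t_1)>0>D(t_2)$ for some $a<t_1<t_2<b$. Then $D'$ takes a positive, a negative, and again a
positive value on $(a,b)$, in this order. But $D'$ is concave there, since
$F_\vf'(t)=-2\av{(|\vf|-t)_+}$ is concave and $F_\mu'$ is affine on $(a,b)$.
\end{proof}

\section{Proof of the inequality}\label{SecProof}

Take the exponential distribution $\rho_\infty$ and replace its part on $(a,\infty)$ by two atoms with the same
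total mass, mean, and variance:
$$
\rho_a=e^{-y}\chi_{(0,a)}(y)\,dy+\tfrac12e^{-a}(\delta_a+\delta_{a+2}).
$$
Then $[\rho_a]_s=M_s(a)$ is continuous in $a\in[0,\infty]$, $M_s(0)=2^{s-1}$, $M_1\equiv1$,
$M_2\equiv2$, and
\begin{equation}\label{Frho}
F_{\rho_a}(t)=2e^{-t},\qquad 0\le t\le a .
\end{equation}
By homogeneity, the next proposition gives~\eqref{main} with the constant~\eqref{const}.

\begin{Prop}\label{upper}
Let $1\le p<r<\infty$, $\|\vf\|_{\BMO(I)}\le1$, and $|\av\vf|\le1$. Then
$$
\av{|\vf|^r}\le\frac{M_r(a)}{M_p(a)}\,\av{|\vf|^p}
$$
for some $a\in[0,\infty]$. One can take $a=\infty$ if $r\ge2$, and $a=0$ if $p=1$ and $r<2$.
\end{Prop}

\begin{proof}
Let $k=\frac12\av{\vf^2}$. By~\eqref{decay}, $F_\vf(t)\le2ke^{-t}$ for $t\ge0$. So~\eqref{mom} with
$\mu=k\rho_\infty$ gives the estimates of~\cite{SV} (the case $s=1$ follows by continuity):
\begin{equation}\label{SVest}
\av{|\vf|^s}\ge kM_s(\infty)\quad(1\le s\le2),\qquad \av{|\vf|^s}\le kM_s(\infty)\quad(s\ge2).
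\end{equation}

\emph{Case $r<2$.} Suppose first that $\av{|\vf|^p}\ge kM_p(0)=2^{p-2}\av{\vf^2}$. By~\eqref{SVest}, this is
always so for $p=1$. H\"older's inequality gives the claim with $a=0$:
$$
\av{|\vf|^r}\le\av{|\vf|^p}^{\frac{2-r}{2-p}}\av{\vf^2}^{\frac{r-p}{2-p}}\le2^{r-p}\av{|\vf|^p}.
$$
Otherwise $p>1$ and $kM_p(\infty)\le\av{|\vf|^p}<kM_p(0)$, so $\av{|\vf|^p}=kM_p(a)$ for some $a$. Take
$\mu=k\rho_a$. By~\eqref{Frho}, $D(0)=0$ and $D\le0$ on $[0,a]$, while $D=F_\vf\ge0$ on $[a+2,\infty)$. Hence
$D$ is of type $(-,+)$ by Lemma~\ref{gap} (or trivially, if $a=\infty$). Lemma~\ref{cross} yields
$\av{|\vf|^r}\le kM_r(a)$, as required.

\emph{Case $r\ge2$.} If $p\le2$, use~\eqref{SVest}. If $p>2$, let $\mu$ be the multiple of $\rho_\infty$
with $[\mu]_p=\av{|\vf|^p}$. Then $e^tD(t)$ is non-increasing, so $D$ is of type $(+,-)$, and
$\av{|\vf|^r}\le[\mu]_r$ by Lemma~\ref{cross}.
\end{proof}

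\section{Optimizers}\label{SecOpt}

We call a probability measure \emph{admissible} if it is the distribution of a function $\psi$ on $(0,1)$ with
$\|\psi\|_{\BMO}\le1$. Lemma~\ref{sun} has the following converse.

\begin{Le}\label{adm}
A probability measure $\mu$ is admissible if for some $c\in\R$
\begin{enumerate}
\item[\textup{(a)}] $\int(y-c)^2\,d\mu(y)\le1$\textup;
\item[\textup{(b)}] $\int q(y-t)\,d\mu(y)\le0$ for all $t\in\supp\mu$ with $t>c-1$\textup;
\item[\textup{(c)}] $\int q(t-y)\,d\mu(y)\le0$ for all $t\in\supp\mu$ with $t<c+1$.
\end{enumerate}
\end{Le}

\begin{proof}
Let $\psi\colon(0,1)\to\supp\mu$ be a non-decreasing function with distribution $\mu$. We show that its
variance on every interval $J$ is at most $1$. For $J=(0,1)$ this follows from~(a).

Let $J=(\tau,1)$ and $t=\psi(\tau)$. If $t>c-1$, then (b) says that $\av{(\psi-t-1)^2}_J\le1$. If
$t\le c-1$, then $(\psi-c)^2\ge1$ outside $J$, so $\av{(\psi-c)^2}_J\le1$ by~(a). Either estimate bounds the
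variance. The intervals $(0,\tau)$ are treated symmetrically.

Now let $J=(\tau_1,\tau_2)$, $0<\tau_1<\tau_2<1$, and $m=\av\psi_J$. Since $\psi\le m$ to the left of $J$
and $\psi\ge m$ to the right, we can enlarge $J$, keeping the average equal to $m$, to an interval $J'$
that reaches $0$ or $1$. The function $f=(\psi-\psi(\tau_1))(\psi-\psi(\tau_2))$ is non-positive on $J$ and
non-negative outside, so $\av f_J\le\av f_{J'}$. These two averages differ from the variances of $\psi$ on $J$
and $J'$ by the same constant $(m-\psi(\tau_1))(m-\psi(\tau_2))$. Thus the variance on $J$ does not exceed
that on $J'$.
\end{proof}

Let $\check\rho$ denote the reflection of $\rho$ in the origin. We apply the lemma with $c=0$ to
$$
\mu=\tfrac14\check\rho_a+\tfrac12\delta_0+\tfrac14\rho_a .
$$
Condition (a) is an equality, and (c) is symmetric to (b). For $t\ge0$ condition (b) reads
\begin{equation}\label{qrho}
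\int q(y-t)\,d\rho_a(y)\le0 .
\end{equation}
For $t\le a$ this integral is the same as for $\rho_\infty$, that is, zero. For $t>a$ the integrand is
non-positive on $\supp\rho_a$. Finally, for $-1<t<0$ the contribution of $\check\rho_a$ is non-positive, so
$$
\int q(y-t)\,d\mu(y)\le\tfrac12(t^2+2t)+\tfrac14t^2<0 .
$$

We obtain a function $\psi$ with $\|\psi\|_{\BMO}\le1$, $\av\psi=0$, and $\av{|\psi|^s}=\frac12M_s(a)$ for
all $s\ge1$. Therefore the constant~\eqref{const} is sharp, and it is attained. Its values for $r\ge2$ and
for $p=1$ follow from the last sentence of Proposition~\ref{upper}.

\section{Computation of the constant}\label{SecConst}

It remains to locate the maximum for $1<p<r<2$. We have
\begin{equation}\label{Mprime}
2e^aM_s'(a)=a^s-(a+2)^s+sa^{s-1}+s(a+2)^{s-1}=\gamma_s\int_a^{a+2}(z-a)(a+2-z)z^{s-3}\,dz,
\end{equation}
where the second equality is checked by integrating by parts. Hence $M_p'<0$ and
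$$
h(a):=\frac{M_r'(a)}{M_p'(a)}=\frac{\gamma_r}{\gamma_p}\int z^{r-p}f_a(z)\,dz,
$$
where $f_a$ is the probability density on $(a,a+2)$ proportional to $(z-a)(a+2-z)z^{p-3}$. Let $a<b$. On the
common part of the supports, $f_b/f_a$ is proportional to $\frac{z-b}{z-a}\cdot\frac{b+2-z}{a+2-z}$,
and both factors increase. So $f_b-f_a$ changes sign exactly once, from minus to plus, and $h(a)<h(b)$.

The function $g=hM_p-M_r$ is strictly increasing as well, because $g'=h'M_p$. It is negative at zero, since
$h(0)=\frac{2-r}{2-p}2^{r-p}<2^{r-p}$. It is positive for large $a$, since
$h(a)\ge\frac{\gamma_r}{\gamma_p}a^{r-p}\to\infty$. Thus~\eqref{root} has exactly one root. As
$(M_r/M_p)'=gM_p'/M_p^2$, this root is the maximum point. Theorem~\ref{ThI} is proved.

In the notation of~\cite{VZZ}, integration by parts gives
$M_s(\xi-1)=\Gamma(s+1)+e\,w_{\mathrm L}(\xi;s,1)$. So, by~\eqref{Mprime}, equation~\eqref{root} with
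$a=\xi-1$ is the equation that determines the constant in Section~9 there.

\section{The line and the circle: proof of Theorem~\ref{ThTR}}\label{SecLine}

For the circle, the inequality follows by restricting $\vf$ to a period. If $\vf\in L^p(\R)$ and
$\|\vf\|_{\BMO(\R)}\le1$, then $\av\vf_{[-n,n]}\to0$; apply Proposition~\ref{upper} on $[-n,n]$ and let
$n\to\infty$.

For sharpness we need a version of the gluing lemma of~\cite{SZ2}. A \emph{mixture} is a convex combination
of measures.

\begin{Le}\label{glue}
Let $g$ be a bounded periodic function with distribution $\mu$ on a period, and let $v\in\R$. Suppose that
$\|g\|_{\BMO(\R)}<\beta$ and that all mixtures of $\mu$ and $\delta_v$ have variance less than $\beta^2$. Then
there is a function $\tilde g$ on $(-1,1)$ with distribution $\mu$ such that $\|G\|_{\BMO(\R)}<\beta$
whenever $G$ consists of disjoint translates of $\tilde g$ and equals $v$ elsewhere.
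\end{Le}

\begin{proof}
Take $\lambda\in(0,1)$, cut $(-1,1)$ into cells by the points $\pm(1-\lambda^j)$, $j\ge0$, and let $\tilde g$ be a
rescaled period of $g$ on each cell. Let $J$ be an interval and $N$ a large integer.

Suppose that no cell occupies more than $|J|/N$ of $J$. Apart from at most two incomplete cells, the
distribution of $G$ on $J$ is a mixture of $\mu$ and $\delta_v$. So the variance is within $O(1/N)$ of that of a
mixture, and we fix $N$ for which it is uniformly less than $\beta^2$.

Otherwise $J$ meets a cell $K$ with $|J|<N|K|$. If $\lambda^{2N}\ge\frac12$, then $J$ is covered by $K$ and
its $2N$ neighbours on each side. Thus $G=g\circ\Phi$ on $J$, where $\Phi$ is continuous, increasing, and
piecewise affine, with $\sup\Phi'\le\lambda^{-4N}\inf\Phi'$. The variance is then at most
$\lambda^{-4N}\|g\|_{\BMO}^2$, which is less than $\beta^2$ for $\lambda$ close to $1$.
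\end{proof}

Fix $a\in(0,\infty)$ and a positive integer $n$, and put $\eta=a/n$, $\beta=1+2\eta$. For $0\le j\le n$, condition
$\rho_a$ on $[j\eta,\infty)$ and round the values below $a$ down to multiples of $\eta$. Call the result
$\mu_j$, and let $v_j=(j-1)_+\eta$. The function $y-j\eta-1$ has $L^2$-norm $1$ before rounding, so its norm
is at most $1+\eta$ for every mixture of $\mu_j$ and $\delta_{v_j}$. For $j\ge1$, one of these mixtures is
$\mu_{j-1}$.

Start with a periodic function with distribution $\mu_n=\frac12(\delta_a+\delta_{a+2})$; its norm is at most
$1$. Apply Lemma~\ref{glue} for $j=n,\dots,1$, each time placing the translates periodically so as to get
the distribution $\mu_{j-1}$. One more application, with $v_0=0$ and a single translate, gives a function
$\psi$ with $\|\psi\|_{\BMO(\R)}<\beta$ that vanishes outside $(-1,1)$ and has distribution $\mu_0$ there.
As $n\to\infty$, we have $\beta\to1$ and $[\mu_0]_s\to M_s(a)$. This proves sharpness on the line.

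For the circle take $\sum_{i\in\mathbb Z}(-1)^i\psi(\,\cdot-iL)$ with large $L$. This function is periodic
and has zero mean. An interval that meets $m\ge2$ of the supports has length at least $(m-1)(L-2)$, so the
mean square over it is at most $\frac2{L-2}\int\psi^2\le1$. Hence the norm is again less than $\beta$. \qed

\section{The Bellman functions}\label{SecBell}

A \emph{test function} for $x\in\R^3$ is a function $\vf$ with
$$
\|\vf\|_{\BMO(I)}\le1,\qquad\av\vf=x_1,\qquad\av{\vf^2}=x_2,\qquad\av{|\vf|^p}=x_3 .
$$
Let $\Bell^+(x)$ and $\Bell^-(x)$ be the supremum and the infimum of $\av{|\vf|^r}$ over test functions. A general
bound $\varepsilon$ on the norm reduces to $\varepsilon=1$ by scaling. By symmetry, and leaving constant
functions aside, we assume that $x_1\ge0$ and $0<x_2-x_1^2\le1$.

\subsection{Definitions and statement}

Define $\Delta\in(0,1]$ by $x_2-x_1^2=\Delta(2-\Delta)$, and put
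$$
u=x_1-\Delta,\qquad w=x_1+\Delta,\qquad\bar v=\max(w,\sqrt{x_2}),\qquad P(t)=x_2-2x_1t+t^2 .
$$
Then $x_2-2x_1=u(w-2)$, $x_2-wx_1=\Delta(2-w)$, and $w^2-x_2=2\Delta(w-1)$. Also, $w\ge1$ if and only if
$x_2\ge1$.

For $0\le v\le a\le\infty$ let $\rho_{v,a}$ be the translate of $\rho_{a-v}$ by $v$. For $1\le b\le v$ we
define $\sigma_{v,b}$ in a similar way: take the density $e^{y-v}$ on $(-\infty,v)$ and replace its part on
$(-\infty,b)$ by atoms with the same total mass, mean, and variance. If $b\ge2$, these are equal atoms at $b-2$
and $b$. If $b\le2$, they are placed at $-b,0,b$ in the proportion $(2-b):4(b-1):(2b^2-3b+2)$. The measures
$\rho_{v,a}$ and $\sigma_{v,b}$ have variance $1$ and means $v+1$ and $v-1$, respectively.

In each row of the following table, $\mu$ is a mixture of the listed components that has mean $x_1$ and
second moment $x_2$. The last column names the corresponding subdomain in~\cite{VZZ}.
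$$
\begin{array}{c|l|l|l|l}
&\text{present if}&\text{components}&\text{parameter}&\\ \hline
1&u\le0&\check\rho_{0,a},\ \delta_0,\ \rho_{0,a}&a\text{ from }\infty\text{ to }0&F(0)\\
2&u>0&\delta_u,\ \rho_{u,a}&a\text{ from }\infty\text{ to }u&\Xi_{\mathrm L+}\\
3&u>0&\delta_a,\ \delta_b&a\text{ from }u\text{ to }(w-2)_+&\Xi_{\mathrm{ch}+}\\
4&w\le2&\delta_{-b},\ \delta_0,\ \delta_b&b\text{ from }\min(2,x_2/x_1)\text{ to }\bar v&R\\
5&w\ge1&\sigma_{w,b},\ \delta_w&b\text{ from }w\text{ to }1&\Xi_{\mathrm R+}\\ \hline
6&v\le1&\check\rho_{v,\infty},\ \delta_{-v},\ \delta_v,\ \rho_{v,\infty}&v\text{ from }\max(u,0)\text{ to }\bar v&\Xi_0\\
7&v>1&\sigma_{v,1},\ \delta_v,\ \rho_{v,\infty}&\text{(one range for rows 6 and 7)}&\Xi_+
\end{array}
$$
These mixtures exist, for the following reasons.
\begin{itemize}
\item Rows 1, 2, 5, and 7 have a component $\delta_v$ with $z=x_1-v\in[-\Delta,\Delta]$. The components with
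means $v\pm1$ get the weights $\frac14(P(v)\pm2z)=\frac14(\Delta\pm z)(2-\Delta\pm z)\ge0$, whose sum is at
most $\Delta$. In rows 2 and 5 one of these weights is $0$ and the other is $\Delta$.
\item In row 3, $b$ is determined by $(b-x_1)(x_1-a)=\Delta(2-\Delta)$. Since $\Delta\le x_1-a\le2-\Delta$, we
have $b-a\le2$.
\item In row 4, $\delta_{\pm b}$ get the weights $(x_2\pm bx_1)/(2b^2)\ge0$, whose sum is at most $1$.
\item In row 6, $v^2\le x_2\le(v+1)^2+1$ and $P(v)\ge2(x_1-v)$. So $(x_1,x_2)$ lies in the trapezoid with
vertices $(\pm v,v^2)$ and $(\pm(v+1),(v+1)^2+1)$, which are the moments of the components. The mixture need
not be unique, but $|y|$ always has the distribution $(1-\alpha)\delta_v+\alpha\rho_{v,\infty}$ with
$\alpha=(x_2-v^2)/(2v+2)$.
\end{itemize}

Let $\Fam_2$ be the family formed by rows 1--5, in this order, and $\Fam_1$ the family formed by rows 6
and~7. The moments $[\mu]_s$ vary continuously along each family. Indeed, where two rows of $\Fam_2$ meet,
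the two measures are carried by one set of at most three points, and hence coincide. At $v=1$, rows 6 and~7
give the same distribution of $|y|$. In terms of the distribution of $|y|$, the two families also have the same first
member and the same last member.

\begin{Th}\label{ThB}
Let $p\ge1$, $p\ne2$, $r>1$, and let $x$ have a test function. Then there are $\mu_i\in\Fam_i$, $i=1,2$, with
$[\mu_i]_p=x_3$\textup; for $p=1$ we take $\mu_2$ from row~\textup4 or from row~\textup5 with $b\le2$. Put
$B_i(x)=[\mu_i]_r$. If $(r-2)(r-p)>0$, then $\Bell^+=B_1$ and $\Bell^-=B_2$. If $(r-2)(r-p)<0$, then
$\Bell^+=B_2$ and $\Bell^-=B_1$.
\end{Th}

These are the functions $B_1$ and $B_2$ of~\cite[Subsection~4.4]{VZZ}. Indeed, in the notation used there,
integration by parts gives
$$
[\rho_{v,a}]_s=v^s+m_s(v)+e^{v+1}w_{\mathrm L}(a+1;s,1),\qquad
[\sigma_{v,b}]_s=v^s-k_s(v)+e^{1-v}w_{\mathrm R}(b-1;s,1).
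$$
With the weights above, the equations $x_3=[\mu]_p$ and $B_i=[\mu]_r$ become, row by row, the formulas of that
subsection.

\subsection{Admissibility}

\begin{Le}\label{alladm}
Every measure in the table is admissible \textup(in row~\textup6, for a suitable choice of the mixture\textup).
\end{Le}

\begin{proof}
A measure carried by an interval of length $2$ is admissible. This covers row~3, row~4 with $b\le1$, and the
mixtures of $\delta_{-v}$ and $\delta_v$ with $v\le1$. In three further cases we use Lemma~\ref{adm}. We call
an instance of (b) or (c) \emph{trivial} if the argument of $q$ is at most $2$ on $\supp\mu$.
\begin{itemize}
\item For a mixture of $\delta_v$ and $\rho_{v,a}$ take $c=v+1$. Then (a) is an equality, (b)
is~\eqref{qrho}, and (c) is trivial.
\item For a mixture of $\delta_v$ and $\sigma_{v,b}$ take $c=v-1$. Then (a) is an equality and (b) is trivial.
Condition (c) is an equality for $b\le t<v$ and is trivial at the atoms to the left of $b$.
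\item For row 4 with $b>1$ take $c=(w-1)_+$. Then $P(c)\le1$, which is (a). Since $-b<c-1$ and $c+1\le b$,
conditions (b) and (c) are trivial.
\end{itemize}

Only rows 1, 6, and 7 remain. We claim that a mixture of admissible measures satisfying (a) with a common $c$
is admissible (cf.~\cite[Corollary~3.13]{SZ1}). Let $\nu$ be such a measure and $m$ its mean. Then
$\int q(y-t)\,d\nu\le0$ for all $t>c-1$. For $t\ge m-1$ this is Lemma~\ref{sun}, and for $c<t+1<m$ we have
$$
\int q(y-t)\,d\nu\le\int(y-t-1)^2\,d\nu-1\le\int(y-c)^2\,d\nu-1\le0 .
$$
The same applies to (c), so the mixture satisfies (a)--(c).

In each of the remaining rows, the first two moments of the components are the vertices of a triangle or a
trapezoid $\Pi\ni(x_1,x_2)$. Its top side joins the two components of variance $1$. We have shown that every
point of the other sides is represented by an admissible mixture of two components. The affine function
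$\ell(z)=z_2-2x_1z_1+x_1^2$ is at most $1$ at $(x_1,x_2)$ and at least $1$ on the top side. Hence the
extreme points of $\Pi\cap\{\ell\le1\}$ lie on the other sides, and $(x_1,x_2)$ is a convex combination of
them. The corresponding measures satisfy (a) with $c=x_1$, and the claim applies.
\end{proof}

\subsection{Proof of Theorem~\ref{ThB}}

Let $\vf$ be a test function and $\mu$ a measure from the table, so that $D(0)=0$. For $t\ge0$ we have
$$
P(t)-F_\vf(t)=\av{(t-\vf)_+^2}-\av{(-t-\vf)_+^2}\ge0 .
$$
By Lemma~\ref{sun}, $H(t)=e^t\av{(-\vf-t)_+^2}$ is non-increasing for $t\ge-x_1-1$. Therefore
$e^{-t}(P-F_\vf)=H(-t)-e^{-2t}H(t)$ is non-decreasing on $[0,w]$. Together with~\eqref{decay}, this gives four
facts.
\begin{enumerate}
\item[(A)] If $\supp\mu\subset[t,\infty)$, then $F_\mu(t)=P(t)$, so $D(t)\le0$. If $\supp\mu\subset[-t,t]$,
then $D(t)\ge0$.
\item[(B)] In a row containing $\rho_{v,a}$, the function $e^tF_\mu$ is constant on $[v,a]$, so $e^tD$ is
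non-increasing there.
\item[(C)] In a row containing $\sigma_{v,b}$, the function $e^{-t}(P-F_\mu)$ is constant on $[b,v]$, so
$e^{-t}D$ is non-increasing there.
\item[(D)] If $\mu\{|y|<t\}=0$, then $D$ is concave on $[0,t]$, because $F_\mu''=2$ there and $F_\vf'$ is
$2$-Lipschitz.
\end{enumerate}

\emph{For $\mu\in\Fam_2$ the function $D$ is of type $(-,+)$.} Put $b=a+2$ in rows 1 and~2, and $a=(b-2)_+$ in
rows 4 and~5. In every row, $\mu\{a<|y|<b\}=0$. By (A) and~(B), $D\le0$ on $[0,a]$. By (A) and~(C), $D\ge0$ on
$[b,\infty)$. So Lemma~\ref{gap} applies, unless $a=\infty$, in which case there is nothing to prove.

\emph{For $\mu\in\Fam_1$ the function $D$ is of type $(+,-)$.} By (D), (C), and~(B), the following functions are
non-increasing: $D(t)/t$ on $(0,\min(v,1)]$, $e^{-t}D$ on $[1,v]$ if $v>1$, and $e^tD$ on $[v,\infty)$. So once
$D$ is negative, it stays negative.

\emph{The measures $\mu_i$ exist.} For the first member of the families, $a=\infty$ and $D\le0$ everywhere.
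For the last one, $b=\min(1,\sqrt{x_2})$ and $\mu\{|y|<b\}=0$. Here $D\ge0$ on $[b,\infty)$, and hence
everywhere by~(D). By~\eqref{mom}, $\av{|\vf|^s}$ lies between the $s$-th moments of these two measures for
$s>1$, and by continuity for $s=1$. So $[\mu]_p$ takes the value $x_3$ along each family.

Let $p>1$. By Lemma~\ref{cross}, every test function satisfies~\eqref{compare} with $\mu=\mu_2$ and the reverse
inequality with $\mu=\mu_1$. By Lemma~\ref{alladm}, both bounds are attained. This proves the theorem for
$p>1$.

\subsection{The case $p=1$}

The moment $[\mu]_1$ equals $x_2/2$ in row~1, and $x_1$ in rows 2 and~3 and in row~5 with $b\ge2$. It is
therefore constant on the initial part of $\Fam_2$ that the theorem excludes, and $\mu_2$ can be chosen as
stated. For both $\mu_1$ and $\mu_2$ we now have $D(0)=D'(0)=0$.

For $\mu_1$, fact (D) gives $D\le0$ on $[0,\min(v,1)]$, and then (C) and~(B) give $D\le0$ everywhere. For $\mu_2$
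we have $a=0$, so $D'$ is concave on $[0,b]$. As $D'(0)=0$, once $D'$ is negative it stays negative up to
$b$. Since $D\ge0$ on $[b,\infty)$, it follows that $D\ge0$ everywhere. Now~\eqref{mom} gives the same two
bounds as for $p>1$, and they are attained by Lemma~\ref{alladm}. \qed

\end{document}
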